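\documentclass[12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\sgn}{sgn}

\title{Extrapolation for matrix $\A_{p,q}$ weights and Muckenhoupt bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

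\begin{document}

\begin{abstract}
We prove off-diagonal Rubio de Francia extrapolation for the full class of matrix $\A_{p,q}$ weights, as conjectured by Cruz-Uribe and \c{S}irin. The theorem holds for every matrix Muckenhoupt basis, and for cubes it has the optimal dependence on the weight. We also answer their two questions about bases. The Zygmund basis is a matrix Muckenhoupt basis, as is every scalar Muckenhoupt basis with the reverse H\"older property. On the other hand, there is a scalar Muckenhoupt basis for which the maximal inequality and extrapolation both fail for $2\times2$ matrix weights.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove off-diagonal extrapolation for matrix weights in the natural class $\A_{p,q}$. We begin with the definitions and the earlier results. A matrix weight is a measurable function $W$ on $\R^n$ whose values are symmetric, positive definite $d\times d$ matrices. For $f:\R^n\to\R^d$ we let $\|f\|_{L^p(W)}=\|Wf\|_{L^p(\R^n,\R^d)}$. Given $1<p\le q\le\infty$, we write $W\in\A_{p,q}$ if
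\begin{equation}\label{eq:Apq}
[W]_{\A_{p,q}}=\sup_Q\bigg(\fint_Q\bigg(\fint_Q|W(x)W^{-1}(y)|_{\op}^{p'}\,dy\bigg)^{\frac q{p'}}dx\bigg)^{\frac1q}<\infty .
\end{equation}
Here $Q$ runs over axis-parallel cubes, and the outer average is an essential supremum if $q=\infty$. For $1\le q<\infty$ we put $[W]_{\A_{1,q}}=[W^{-1}]_{\A_{q',\infty}}$, and we abbreviate $\A_{p,p}$ to $\A_p$. Isralowitz and Moen~\cite{IM} introduced the matrix $\A_{p,q}$ classes to study fractional integrals; see~\cite{CLM,YYZ} for recent quantitative results.

Extrapolation transfers a weighted inequality from a pair of exponents $(p_0,q_0)$ to any pair $(p,q)$ such that
\begin{equation}\label{eq:exponents}
1\le p_0\le q_0\le\infty,\qquad 1<p\le q<\infty,\qquad
\frac1p-\frac1q=\frac1{p_0}-\frac1{q_0}=\frac1{s'} .
\end{equation}
The last equality defines $s\in[1,\infty)$. In the scalar case the off-diagonal theorem is due to Harboure, Mac\'\i as and Segovia~\cite{HMS}, and its sharp form to Lacey, Moen, P\'erez and Torres~\cite{LMPT}. For matrix weights, Bownik and Cruz-Uribe~\cite{BC} proved the diagonal case $s=1$, and Nieraeth~\cite{Nie} extended their theorem to more general function spaces. Off the diagonal, Cruz-Uribe and \c{S}irin obtained the following.

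\begin{theorem}[{\cite[Theorem~1.2]{CS}}]\label{thm:CS}
Assume \eqref{eq:exponents}, and let $r=q/s$ and $r_0=q_0/s$. Let $T$ be a sublinear operator and $N$ a positive increasing function such that
\[ \|Tf\|_{L^{q_0}(W_0)}\le N([W_0^s]_{\A_{r_0}})\|f\|_{L^{p_0}(W_0)} \]
whenever $W_0^s\in\A_{r_0}$. Then, whenever $W^s\in\A_r$,
\[ \|Tf\|_{L^{q}(W)}\le CN\Big(C[W^s]_{\A_r}^{\frac r{r_0}+\frac{r'}{r_0'}}\Big)\|f\|_{L^{p}(W)}. \]
\end{theorem}

The condition $W^s\in\A_r$ implies $W\in\A_{p,q}$. The converse holds for $d=1$ but not in general: see \cite[Proposition~2.7, Example~2.8]{CS} and~\cite{KNV}. Cruz-Uribe and \c{S}irin conjectured that extrapolation holds in all of $\A_{p,q}$, and noted that their exponent is not the sharp one \cite[Remarks~1.3 and~1.4]{CS}. Our first theorem settles both points. In it, and below, an operator is any map from a set of measurable $\R^d$-valued functions to measurable $\R^d$-valued functions, and inequalities are meant for all $f$ in that set.

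\begin{theorem}\label{thm:cubes}
Assume \eqref{eq:exponents}. Let $T$ be an operator and $N$ a positive increasing function such that, for every $W_0\in\A_{p_0,q_0}$,
\[ \|Tf\|_{L^{q_0}(W_0)}\le N([W_0]_{\A_{p_0,q_0}})\|f\|_{L^{p_0}(W_0)}. \]
Then for every $W\in\A_{p,q}$,
\begin{equation}\label{eq:sharp}
\|Tf\|_{L^{q}(W)}\le 6N\Big(C[W]_{\A_{p,q}}^{\max\{\frac q{q_0},\frac{p'}{p_0'}\}}\Big)\|f\|_{L^{p}(W)},
\end{equation}
where $C=C(n,d,p,q,p_0)$. For every choice of $n$, $d$ and exponents, the power of $[W]_{\A_{p,q}}$ in \eqref{eq:sharp} is the smallest possible.
\end{theorem}

\begin{remark}
The proof also gives Theorem~\ref{thm:CS} with $\max\{r/r_0,r'/r_0'\}$ in place of the sum, and it gives limited range extrapolation. See Remarks~\ref{rem:CS} and~\ref{rem:limited}.
\end{remark}

\medskip

We turn to general bases. A basis $\B$ is a family of open sets in $\R^n$ of positive, finite measure. The classes $\A_{p,q,\B}$ and $\A_{p,\B}$ are obtained by using the sets of $\B$ in place of cubes in~\eqref{eq:Apq}. The corresponding Christ--Goldberg maximal operator~\cite{CG,Gol} is
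\[ M_{W,\B}f(x)=\sup_{B\in\B}\chi_B(x)\fint_B|W(x)W^{-1}(y)f(y)|\,dy . \]
When $d=1$ and $W=1$ we denote it by $M_\B$.

\begin{definition}[\cite{CS}]\label{def:basis}
We call $\B$ a matrix Muckenhoupt basis if for all $d\ge1$ and $1<p<\infty$ there is an increasing function $K_p$, which may depend on $d$, such that
\[ \|M_{W,\B}f\|_{L^p(\R^n)}\le K_p([W]_{\A_{p,\B}})\|f\|_{L^p(\R^n,\R^d)},\qquad W\in\A_{p,\B}. \]
If this holds for $d=1$, we call $\B$ a scalar Muckenhoupt basis.
\end{definition}

In \cite[Theorem~1.10]{CS}, Theorem~\ref{thm:CS} is extended to matrix Muckenhoupt bases, again under the condition $W^s\in\A_{r,\B}$. We remove this restriction with no further assumption on the basis.

\begin{theorem}\label{thm:bases}
Let $\B$ be a matrix Muckenhoupt basis and assume \eqref{eq:exponents}. There is an increasing function $\Gamma$, depending only on $\B$, $d$ and the exponents, with the following property. If an operator $T$ and a positive increasing function $N$ satisfy
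\[ \|Tf\|_{L^{q_0}(W_0)}\le N([W_0]_{\A_{p_0,q_0,\B}})\|f\|_{L^{p_0}(W_0)} \]
for every $W_0\in\A_{p_0,q_0,\B}$, then for every $W\in\A_{p,q,\B}$,
\[ \|Tf\|_{L^{q}(W)}\le 6N\big(\Gamma([W]_{\A_{p,q,\B}})\big)\|f\|_{L^{p}(W)}. \]
Conversely, a basis that has this property for $p_0=q_0=\infty$, all $1<p=q<\infty$ and all $d$ is a matrix Muckenhoupt basis.
\end{theorem}

The function $\Gamma$ is given explicitly in \eqref{eq:Gamma}. We do not use convex-set valued functions. Instead we apply the Rubio de Francia algorithm to a maximal operator that acts on scalar functions and has the kernel $|W(x)W^{-1}(y)|_{\op}^s$. Since the power is outside the norm, the matrix $W^s$ never appears. The main step is a pointwise inequality, Proposition~\ref{prop:pointwise}, which bounds this operator by a composition of two diagonal ones.

\medskip

Theorem~\ref{thm:bases} raises the question of which bases satisfy its hypothesis. Cubes do~\cite{Gol}, and so do products of cubes, by Vuorinen~\cite{Vuo} for two factors and by \cite[Theorem~1.12]{CS} in general; see also~\cite{BCHYY}. Two problems were left open in \cite[Remarks~1.8 and~1.13]{CS}. One is whether every scalar Muckenhoupt basis is a matrix Muckenhoupt basis. The other is whether this is so for the Zygmund basis $\Zz$, the family of axis-parallel rectangles in $\R^3$ with side lengths $(a,b,ab)$, $a,b>0$. We solve both.

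We say that $\B$ has the reverse H\"older property if for all $1<p<\infty$ and $K\ge1$ there are $\tau>1$ and $C$ such that every scalar weight $w$ with $[w]_{\A_{p,\B}}\le K$ satisfies
\begin{equation}\label{eq:RH}
\bigg(\fint_Bw^{\tau p}\,dx\bigg)^{\frac1{\tau p}}\le C\bigg(\fint_Bw^p\,dx\bigg)^{\frac1p},\qquad B\in\B .
\end{equation}

\begin{theorem}\label{thm:zygmund}
Every scalar Muckenhoupt basis with the reverse H\"older property is a matrix Muckenhoupt basis. The Zygmund basis is a matrix Muckenhoupt basis.
\end{theorem}

\begin{theorem}\label{thm:example}
There are a scalar Muckenhoupt basis $\B$ on $\R$ and a $2\times2$ matrix weight $W\in\A_{2,\B}$ such that $M_{W,\B}$ is not bounded on $L^2$. Consequently, matrix extrapolation from $p_0=q_0=\infty$ fails for $\B$.
\end{theorem}

\begin{remark}
For bases other than cubes we do not claim that $\Gamma$ is optimal. We also do not know whether the matrix Muckenhoupt property is necessary for extrapolation from a single pair $(p_0,q_0)\ne(\infty,\infty)$.
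\end{remark}

\medskip

The paper is arranged as follows. Section~\ref{sec:weights} contains the facts about matrix and scalar weights that we need. In Section~\ref{sec:maximal} we estimate the scalar maximal operators. In Section~\ref{sec:proof} we prove Theorems~\ref{thm:cubes} and~\ref{thm:bases}, by way of a more general result for pairs of functions. Theorem~\ref{thm:zygmund} is proved in Section~\ref{sec:zygmund}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}.

We write $\|u\|_t$ for the norm in $L^t(\R^n)$ and $\|u\|_{t,B}=(\fint_B|u|^t\,dx)^{1/t}$, with the usual change when $t=\infty$. For a scalar weight $\omega$ we let $\omega(E)=\int_E\omega\,dx$. The standard basis of $\R^d$ is $e_1,\dots,e_d$, and $\#H$ is the cardinality of a finite set $H$. Increasing means nondecreasing.

\section{Matrix Muckenhoupt weights}\label{sec:weights}

This section collects known facts in the form in which we use them.

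\subsection*{The kernel of a matrix weight}
Every $d\times d$ matrix satisfies $|A|_{\op}\le\sum_i|Ae_i|$, and symmetric matrices satisfy $|UV|_{\op}=|VU|_{\op}$. Given a matrix weight $W$, let
\[ k_W(x,y)=|W(x)W^{-1}(y)|_{\op}. \]
Then
\begin{equation}\label{eq:kernel}
k_W(x,y)\le k_W(x,z)k_W(z,y),\qquad k_{W^{-1}}(y,x)=k_W(x,y).
\end{equation}
When $W$ and $p>1$ are understood, we put $\kappa_B(x)=\|k_W(x,\cdot)\|_{p',B}$, so that $[W]_{\A_{p,q,\B}}=\sup_B\|\kappa_B\|_{q,B}$. Since $p\le q$ and $q'\le p'$, H\"older's inequality gives
\begin{equation}\label{eq:inclusion}
[W]_{\A_{p,\B}}\le[W]_{\A_{p,q,\B}},\qquad [W]_{\A_{q,\B}}\le[W]_{\A_{p,q,\B}}.
\end{equation}
The next lemma introduces the reducing operators $A_B$.

\begin{lemma}\label{lem:reducing}
Let $1<p\le q<\infty$, $W\in\A_{p,q,\B}$ and $B\in\B$. Then $|W^{-1}|_{\op}\in L^{p'}(B)$, and there is a positive definite matrix $A_B$ such that
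\begin{equation}\label{eq:john}
\|W^{-1}v\|_{p',B}\le|A_Bv|\le\sqrt d\,\|W^{-1}v\|_{p',B},\qquad v\in\R^d.
\end{equation}
The functions $\alpha_B=|WA_B|_{\op}$ and $\beta_B=|A_B^{-1}W^{-1}|_{\op}$ satisfy
\begin{equation}\label{eq:alphabeta}
k_W(x,y)\le\alpha_B(x)\beta_B(y),\qquad \|\alpha_B\|_{q,B}\le\sqrt d\,[W]_{\A_{p,q,\B}},\qquad\|\beta_B\|_{p',B}\le d .
\end{equation}
Moreover, with $c_d=d^{3/2}$,
\begin{equation}\label{eq:duality}
[W^{-1}]_{\A_{q',p',\B}}\le c_d[W]_{\A_{p,q,\B}}.
\end{equation}
\end{lemma}

\begin{proof}
There is a point $x$ with $\kappa_B(x)<\infty$, and $|W^{-1}(y)|_{\op}\le|W^{-1}(x)|_{\op}k_W(x,y)$. This proves the first claim. Thus $v\mapsto\|W^{-1}v\|_{p',B}$ is a norm, and John's ellipsoid theorem gives \eqref{eq:john}.

The first inequality in \eqref{eq:alphabeta} is clear. Taking $v=W(x)e$ with $|e|=1$ in \eqref{eq:john}, we get $\alpha_B(x)=|A_BW(x)|_{\op}\le\sqrt d\,\kappa_B(x)$, which gives the second. The third follows from \eqref{eq:john} and $\beta_B\le\sum_i|W^{-1}A_B^{-1}e_i|$. Finally, by \eqref{eq:kernel} the left side of \eqref{eq:duality} is at most $\sup_B\|\alpha_B\|_{q,B}\|\beta_B\|_{p',B}$.
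\end{proof}

\subsection*{Scalar weights}
Let $1<p<\infty$. For a scalar weight $w$,
\[ [w]_{\A_{p,\B}}=\sup_{B\in\B}\|w\|_{p,B}\|w^{-1}\|_{p',B}=[w^{-1}]_{\A_{p',\B}}\ge1, \]
and $[w]_{\A_{p,\B}}^p$ is the classical $A_p$ constant of $w^p$. If $E\subset B\in\B$ and $|E|>0$, then H\"older's inequality applied to $|E|=\int_Eww^{-1}\,dx$ gives
\begin{equation}\label{eq:doubling}
w^p(B)\le\bigg([w]_{\A_{p,\B}}\frac{|B|}{|E|}\bigg)^pw^p(E).
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $W\in\A_{p,\B}$, let $A$ be an invertible matrix and let $v\in\R^d\setminus\{0\}$. Then
\[ \big[|WA|_{\op}\big]_{\A_{p,\B}}\le[W]_{\A_{p,\B}},\qquad \big[|W^{-1}v|\big]_{\A_{p',\B}}\le[W]_{\A_{p,\B}}. \]
In particular, $[W]_{\A_{p,\B}}\ge1$.
\end{lemma}

\begin{proof}
Both $w=|WA|_{\op}$ and $w=|W^{-1}v|^{-1}$ satisfy $w(x)/w(y)\le k_W(x,y)$.
\end{proof}

For cubes we use two classical theorems. The first is Muckenhoupt's theorem that cubes form a scalar Muckenhoupt basis \cite[Chapter~7]{Duo01}. The second is the sharp reverse H\"older inequality.

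\begin{lemma}[\cite{HP,HPR}]\label{lem:sharpRH}
There is a constant $c(n)$ such that if $[w]_{\A_p}\le K$ and $\tau=1+(c(n)K^p)^{-1}$, then $\|w\|_{\tau p,Q}\le2\|w\|_{p,Q}$ for every cube $Q$.
\end{lemma}

\section{Scalar maximal operators defined by matrix weights}\label{sec:maximal}

In this section $1<p\le q<\infty$ and $\frac1s=\frac1q+\frac1{p'}$, in agreement with \eqref{eq:exponents}. Given a basis $\B$, a matrix weight $W$ and $1\le t<\infty$, define for measurable $u\ge0$
\[ \M_{W,t}u(x)=\sup_{B\in\B}\chi_B(x)\|k_W(x,\cdot)u\|_{t,B}. \]
This is a rescaled Christ--Goldberg operator; such rescalings are used in~\cite{BCHYY} to reach exponents $p\le1$. By Minkowski's inequality it is countably subadditive. Moreover,
\begin{equation}\label{eq:compare}
M_{W,\B}f\le\M_{W,1}|f|,\qquad \M_{W,1}u\le\sum_{i=1}^dM_{W,\B}(ue_i).
\end{equation}

\begin{lemma}\label{lem:finite}
For fixed $u$ and $f$, the suprema defining $\M_{W,t}u$ and $M_{W,\B}f$ can be restricted to a countable subfamily of $\B$. Hence these functions are measurable, and their norms can be estimated by considering finite subfamilies of $\B$.
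\end{lemma}

\begin{proof}
For $\lambda\ge0$ and $B\in\B$, the set of $(x,A)\in B\times\R^{d\times d}$ with $\||AW^{-1}|_{\op}u\|_{t,B}>\lambda$ is open, by Fatou's lemma. By Lindel\"of's theorem, countably many of these sets have the same union as all of them. Do this for each rational $\lambda\ge0$ and put $A=W(x)$. The same argument applies to $M_{W,\B}f$. The statement about norms follows by monotone convergence.
\end{proof}

We need to bound $\M_{W,s}$ on $L^q$, whereas Definition~\ref{def:basis} only concerns $\M_{W,1}$. The following inequality connects the two. Its form is reminiscent of Lerner's pointwise estimate for the scalar maximal operator~\cite{Ler}.

\begin{prop}\label{prop:pointwise}
For every basis $\B$, every $W\in\A_{p,q,\B}$ and every $u\ge0$,
\[ \M_{W,s}u\le[W]_{\A_{p,q,\B}}^{1-p/q}\,\M_{W,1}\Big(\big(\M_{W,1}(u^{q/p})\big)^{p/q}\Big). \]
\end{prop}

\begin{proof}
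Let $\theta=p/q$ and $U=(\M_{W,1}(u^{1/\theta}))^\theta$. Since $p/p'=p-1$,
\[ \theta+\frac{1-\theta}{p'}=\frac pq+\frac1{p'}-\frac{p-1}q=\frac1s . \]
Fix $B\in\B$ and $x,z\in B$. By H\"older's inequality,
\[ \|k_W(z,\cdot)u\|_{s,B}\le\|k_W(z,\cdot)u^{1/\theta}\|_{1,B}^\theta\,\|k_W(z,\cdot)\|_{p',B}^{1-\theta}\le U(z)\kappa_B(z)^{1-\theta}. \]
By Lemma~\ref{lem:reducing}, $0<\kappa_B(z)<\infty$. Hence, by \eqref{eq:kernel},
\[ \kappa_B(z)^{\theta-1}\|k_W(x,\cdot)u\|_{s,B}\le k_W(x,z)U(z). \]
Now average over $z\in B$. The average of the right side is at most $\M_{W,1}U(x)$. On the left, Jensen's inequality gives
\[ \fint_B\kappa_B^{\theta-1}\,dz\ge\|\kappa_B\|_{1,B}^{\theta-1}\ge[W]_{\A_{p,q,\B}}^{\theta-1}. \]
It remains to take the supremum over all $B$ containing $x$.
\end{proof}

\begin{theorem}\label{thm:maximal}
If $\B$ is a matrix Muckenhoupt basis and $W\in\A_{p,q,\B}$, then
\begin{equation}\label{eq:Phi}
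\|\M_{W,s}u\|_q\le\Phi_{p,q}([W]_{\A_{p,q,\B}})\|u\|_q ,
\end{equation}
where $\Phi_{p,q}(t)=d^2t^{1-p/q}K_q(t)K_p(t)^{p/q}$. For the basis of cubes, \eqref{eq:Phi} also holds with
\[ \Phi_{p,q}(t)=C(n,d,p,q)\,t^{1+p'/q}. \]
\end{theorem}

\begin{proof}
Let $K=[W]_{\A_{p,q,\B}}$. By \eqref{eq:inclusion} and \eqref{eq:compare}, the norm of $\M_{W,1}$ is at most $dK_p(K)$ on $L^p$ and at most $dK_q(K)$ on $L^q$. The first claim therefore follows from Proposition~\ref{prop:pointwise}.

For cubes we combine a stopping time with the reverse H\"older inequality, following the method of Goldberg~\cite{Gol} and Isralowitz and Moen~\cite{IM}. There are $3^n$ dyadic grids such that every cube lies in a cube of comparable size from one of them. So it suffices to estimate the supremum over a finite subfamily $\G$ of one dyadic grid $\D$. Fix $u\in L^q$, $u\ge0$.

Let $\tau=1+(c(n)K^{p'})^{-1}$. By Lemmas~\ref{lem:scalar} and~\ref{lem:sharpRH}, $\|W^{-1}v\|_{\tau p',P}\le2\|W^{-1}v\|_{p',P}$ for every cube $P$ and every $v$. Taking $v=W(x)e_i$ and summing over $i$ gives $\|k_W(x,\cdot)\|_{\tau p',P}\le2d\kappa_P(x)$. Define $\ell\in(s,q)$ by
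\[ \frac1\ell=\frac1s-\frac1{\tau p'}=\frac1q+\frac1{\tau'p'}. \]
By H\"older's inequality,
\begin{equation}\label{eq:cube1}
\|k_W(x,\cdot)u\|_{s,P}\le2d\,\kappa_P(x)\|u\|_{\ell,P}.
\end{equation}

We construct $\Ss\subset\G$ recursively, starting from the maximal cubes of $\G$. Given $Q\in\Ss$, add to $\Ss$ the maximal cubes $P\in\G$, $P\subset Q$, for which
\begin{equation}\label{eq:stop}
\|u\|_{\ell,P}>4\|u\|_{\ell,Q}\qquad\text{or}\qquad\|\beta_Q\|_{p',P}>4d .
\end{equation}
By Chebyshev's inequality and \eqref{eq:alphabeta}, the cubes of each kind cover at most a quarter of $Q$. Let $E_Q$ be the part of $Q$ that they leave uncovered. The sets $E_Q$ are pairwise disjoint and $|E_Q|\ge|Q|/2$.

Given $P\in\G$, let $Q$ be the smallest cube of $\Ss$ containing it. Then both inequalities in \eqref{eq:stop} fail. In particular $\kappa_P\le4d\alpha_Q$, and the right side of \eqref{eq:cube1} is at most $32d^2\alpha_Q(x)\|u\|_{\ell,Q}$. By \eqref{eq:alphabeta},
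\begin{align*}
\int_{\R^n}\max_{P\in\G}\chi_P(x)\|k_W(x,\cdot)u\|_{s,P}^q\,dx
&\le CK^q\sum_{Q\in\Ss}|E_Q|\,\|u\|_{\ell,Q}^q\\
&\le CK^q\int_{\R^n}M_\D(u^\ell)^{q/\ell}\,dx
\le CK^q\big((q/\ell)'\big)^{q/\ell}\|u\|_q^q .
\end{align*}
The last step is Doob's inequality. With $\lambda=\tau'p'/q$ we have $q/\ell=1+1/\lambda$, and so
\[ \big((q/\ell)'\big)^{q/\ell}=(1+\lambda)^{1+1/\lambda}\le e(1+\lambda)\le CK^{p'}. \]
Taking $q$-th roots finishes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:cubes} and~\ref{thm:bases}}\label{sec:proof}

We use the language of extrapolation pairs~\cite{CMP}. Let $\F$ be a family of pairs $(f,g)$ of measurable $\R^d$-valued functions. An inequality is said to hold on $\F$ if it holds for each pair for which its left side is finite.

Assume \eqref{eq:exponents} and put
\[ \gamma=\frac1p-\frac1{p_0}=\frac1q-\frac1{q_0}, \]
so that $|\gamma|<1$. With $\Phi$ as in Theorem~\ref{thm:maximal}, define
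\begin{equation}\label{eq:Gamma}
\Gamma(t)=\begin{cases}
t^{q/q_0}\big(2\Phi_{p,q}(t)\big)^{1-q/q_0},&\gamma\ge0,\\[3pt]
c_d(c_dt)^{p'/p_0'}\big(2\Phi_{q',p'}(c_dt)\big)^{1-p'/p_0'},&\gamma<0.
\end{cases}
\end{equation}
As in Duoandikoetxea's scalar theorem~\cite{Duo11}, the exponents of the Lebesgue spaces need not be those of the weight class.

\begin{theorem}\label{thm:pairs}
Let $\B$ be a matrix Muckenhoupt basis and assume \eqref{eq:exponents}. Let $0<a,b<\infty$ and $0<a_0,b_0\le\infty$ satisfy $\frac1a-\frac1{a_0}=\frac1b-\frac1{b_0}=\gamma$. Suppose that $N$ is a positive increasing function and that, for every $W_0\in\A_{p_0,q_0,\B}$,
\begin{equation}\label{eq:hyp}
\|f\|_{L^{b_0}(W_0)}\le N([W_0]_{\A_{p_0,q_0,\B}})\|g\|_{L^{a_0}(W_0)}\quad\text{on }\F.
\end{equation}
Then for every $W\in\A_{p,q,\B}$,
\[ \|f\|_{L^{b}(W)}\le6N\big(\Gamma([W]_{\A_{p,q,\B}})\big)\|g\|_{L^{a}(W)}\quad\text{on }\F. \]
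\end{theorem}

We first construct the weight $W_0$. It is a scalar multiple of $W$, as in~\cite{BC,CS}, and it comes from a single Rubio de Francia iteration, as in~\cite{Duo11}.

\begin{lemma}\label{lem:weight}
Let $\B$ be a matrix Muckenhoupt basis, $\gamma\ne0$ and $W\in\A_{p,q,\B}$. For every positive $\phi\in L^1(\R^n)$ there is a function $h\ge\phi$ such that
\[ \|h\|_1^{|\gamma|}\le2\|\phi\|_1^{|\gamma|},\qquad [h^{-\gamma}W]_{\A_{p_0,q_0,\B}}\le\Gamma([W]_{\A_{p,q,\B}}). \]
\end{lemma}

\begin{proof}
\textbf{Case I: $\gamma>0$.} Let $\Lambda=2\Phi_{p,q}([W]_{\A_{p,q,\B}})$ and
\[ H=\sum_{j=0}^\infty\Lambda^{-j}\M_{W,s}^j(\phi^{1/q}), \]
where $\M_{W,s}^j$ is the $j$-th iterate. By \eqref{eq:Phi} and subadditivity,
\[ H\ge\phi^{1/q},\qquad\|H\|_q\le2\|\phi\|_1^{1/q},\qquad\M_{W,s}H\le\Lambda H . \]
Put $h=H^q$ and $\theta=q\gamma=1-q/q_0\in(0,1]$. Then $h\ge\phi$ and $\|h\|_1^\gamma\le2^\theta\|\phi\|_1^\gamma$.

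Since $0<H<\infty$ almost everywhere, $W_0=h^{-\gamma}W=H^{-\theta}W$ is a matrix weight, and
\[ k_{W_0}(x,y)=k_W(x,y)^{1-\theta}\bigg(\frac{k_W(x,y)H(y)}{H(x)}\bigg)^\theta . \]
We have $p_0>1$ and
\[ \frac{1-\theta}{p'}+\frac\theta s=\frac1{p'}+\frac\theta q=\frac1{p_0'}. \]
So for $B\in\B$ and almost every $x\in B$, H\"older's inequality gives
\[ \|k_{W_0}(x,\cdot)\|_{p_0',B}\le\kappa_B(x)^{1-\theta}\bigg(\frac{\M_{W,s}H(x)}{H(x)}\bigg)^\theta\le\Lambda^\theta\kappa_B(x)^{1-\theta}. \]
Take the norm $\|\cdot\|_{q_0,B}$ in $x$. Since $1-\theta=q/q_0$, we get $[W_0]_{\A_{p_0,q_0,\B}}\le\Lambda^\theta[W]_{\A_{p,q,\B}}^{1-\theta}$. This is the desired bound, and it includes the case $q_0=\infty$, $\theta=1$.

\smallskip

\textbf{Case II: $\gamma<0$.} By \eqref{eq:duality}, $W^{-1}\in\A_{q',p',\B}$. The pairs $(q',p')$ and $(q_0',p_0')$ satisfy \eqref{eq:exponents}, and $1/q'-1/q_0'=-\gamma>0$. Case I gives $h\ge\phi$, with the required bound on $\|h\|_1$, such that
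\[ [h^\gamma W^{-1}]_{\A_{q_0',p_0',\B}}\le c_d^{-1}\Gamma([W]_{\A_{p,q,\B}}). \]
We pass to the inverse weight $h^{-\gamma}W$ by \eqref{eq:duality} if $p_0>1$, and by the definition of $\A_{1,q_0,\B}$ if $p_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We may assume that $\gamma\ne0$, $0<\|f\|_{L^b(W)}<\infty$ and $\|g\|_{L^a(W)}<\infty$. Let
\[ F=\frac{|Wf|}{\|f\|_{L^b(W)}},\qquad G=\frac{|Wg|}{\|g\|_{L^a(W)}},\qquad\phi=F^b+G^a+e^{-\pi|x|^2}, \]
with $G=0$ if $g=0$ almost everywhere. Then $\|\phi\|_1\le3$. Take $h$ from Lemma~\ref{lem:weight} and put $W_0=h^{-\gamma}W$. Note that $\|h^{|\gamma|}\|_{1/|\gamma|}=\|h\|_1^{|\gamma|}\le6$.

Suppose $\gamma>0$. Where $F>0$ we have $Fh^{-\gamma}\le F^{1-b\gamma}=F^{b/b_0}$, and so $\|Fh^{-\gamma}\|_{b_0}\le1$. In the same way $\|Gh^{-\gamma}\|_{a_0}\le1$. By H\"older's inequality, $1=\|F\|_b\le6\|Fh^{-\gamma}\|_{b_0}$. Thus
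\[ \|f\|_{L^b(W)}\le6\|f\|_{L^{b_0}(W_0)}<\infty,\qquad\|g\|_{L^{a_0}(W_0)}\le\|g\|_{L^a(W)}. \]

Suppose $\gamma<0$. Now $Fh^{-\gamma}\ge F^{b/b_0}$, so $\|Fh^{-\gamma}\|_{b_0}\ge1$. By H\"older's inequality, $\|Fh^{-\gamma}\|_{b_0}\le6$ and $\|Gh^{-\gamma}\|_{a_0}\le6$. Thus
\[ \|f\|_{L^b(W)}\le\|f\|_{L^{b_0}(W_0)}<\infty,\qquad\|g\|_{L^{a_0}(W_0)}\le6\|g\|_{L^a(W)}. \]
In both cases \eqref{eq:hyp} applies to $(f,g)$ and $W_0$, and the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bases}]
Apply Theorem~\ref{thm:pairs}, with $(a,b)=(p,q)$ and $(a_0,b_0)=(p_0,q_0)$, to the pairs $(\chi_ETf,f)$, where $E$ is any measurable set. Then take $E=\{x:|x|\le j,\ |W(x)Tf(x)|\le j\}$ and let $j\to\infty$.

For the converse, fix $W\in\A_{p,\B}$, $f\in L^p(\R^n,\R^d)$ and $B_1,\dots,B_J\in\B$. By Lemma~\ref{lem:reducing}, $W^{-1}f$ is integrable on each $B_j$. Let $M'f$ be the Christ--Goldberg maximal function formed with these $J$ sets. Partition $\bigcup_jB_j$ into measurable sets $E_j\subset B_j$ such that $B_j$ attains the maximum on $E_j$. For $1\le i\le d$ and $g$ integrable on $\bigcup_jB_j$, define
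\[ T_ig(x)=\sum_{j=1}^J\chi_{E_j}(x)\fint_{B_j}\sgn\big\langle W(x)W^{-1}(y)f(y),e_i\big\rangle\,g(y)\,dy . \]
For all $W_0\in\A_{\infty,\B}$ we have $\|T_ig\|_{L^\infty(W_0)}\le[W_0]_{\A_{\infty,\B}}\|g\|_{L^\infty(W_0)}$. Also $M'f\le\sum_i|WT_i(W^{-1}f)|$. Extrapolation with $N(t)=t$ therefore gives $\|M'f\|_p\le6d\,\Gamma([W]_{\A_{p,\B}})\|f\|_p$. By Lemma~\ref{lem:finite}, the same bound holds for $M_{W,\B}f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
Repeat the proof of Theorem~\ref{thm:bases}, using in \eqref{eq:Gamma} the second function $\Phi$ of Theorem~\ref{thm:maximal}. If $\gamma\ge0$, the power of $t$ in $\Gamma(t)$ is
\[ \frac q{q_0}+\Big(1-\frac q{q_0}\Big)\Big(1+\frac{p'}q\Big)=1+p'\gamma=\frac{p'}{p_0'}. \]
If $\gamma<0$ it is $q/q_0$, by the symmetric computation. In each case it is the larger of these two numbers. This proves \eqref{eq:sharp}.

To see that the power is optimal, consider the Hardy operator
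\[ Tf(x)=|x|^{-n/s}\int_{|y|<|x|}f(y)\,dy . \]
For $2^{j-1}\le|x|<2^j$, apply H\"older's inequality on the cube $(-2^j,2^j)^n$. This gives $\|Tf\|_{L^\infty(W)}\le C[W]_{\A_{s',\infty}}\|f\|_{L^{s'}(W)}$. By \eqref{eq:sharp}, whenever $1<p_1\le q_1\le\infty$ and $1/p_1-1/q_1=1/s'$,
\begin{equation}\label{eq:hardy}
\|Tf\|_{L^{q_1}(W)}\le C[W]_{\A_{p_1,q_1}}^{p_1'/s}\|f\|_{L^{p_1}(W)}.
\end{equation}

We test $T$ on power weights, as in~\cite{LMPT}. For $0<\delta<1$ let $W=|x|^{(n-\delta)/p'}I_d$ and $f=|x|^{\delta-n}\chi_{\{|x|<1\}}e_1$. Then $[W]_{\A_{p,q}}\le C\delta^{-1/p'}$ and $\|f\|_{L^p(W)}=C\delta^{-1/p}$. For $|x|<1$ we have $|W(x)Tf(x)|=c\,\delta^{-1}|x|^{\delta/p-n/q}$. Hence
\[ \|Tf\|_{L^q(W)}\ge c\,\delta^{-1-1/q}\ge c\,\delta^{-1/s}\|f\|_{L^p(W)}. \]
Suppose $p\le p_0$. By \eqref{eq:hardy}, $T$ satisfies the hypothesis of the theorem with $N(t)=Ct^{p_0'/s}$. If \eqref{eq:sharp} held with a power $\eta\ge0$ and any constants, we would have $\delta^{-1/s}\le C\delta^{-\eta p_0'/(sp')}$ for all $\delta$. Hence $\eta\ge p'/p_0'$.

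If $p>p_0$, use the adjoint $T^*$. Its norm from $L^p(W)$ to $L^q(W)$ equals the norm of $T$ from $L^{q'}(W^{-1})$ to $L^{p'}(W^{-1})$, and likewise for $(p_0,q_0)$. By \eqref{eq:duality}, the preceding argument for the pairs $(q',p')$ and $(q_0',p_0')$ gives $\eta\ge q/q_0$.
\end{proof}

\begin{remark}\label{rem:CS}
Suppose $W^s\in\A_r$ and $\gamma\neq0$. Apply Lemma~\ref{lem:weight} to $W^s$ and the pairs $(r,r)$, $(r_0,r_0)$, for which $1/r-1/r_0=s\gamma$. We obtain $h\ge\phi$ with $\|h\|_1^{|\gamma|}\le2\|\phi\|_1^{|\gamma|}$ and
\[ [(h^{-\gamma}W)^s]_{\A_{r_0}}\le C[W^s]_{\A_r}^{\max\{r/r_0,\,r'/r_0'\}}. \]
With this $h$, the proof of Theorem~\ref{thm:pairs} yields Theorem~\ref{thm:CS} with the maximum in place of the sum.
\end{remark}

\begin{remark}\label{rem:limited}
Let $1\le p_-<t<p_+\le\infty$ and $p_-\le t_0\le p_+$. Define $(p,q)$ by $\frac1q=\frac1t-\frac1{p_+}$ and $\frac1{p'}=\frac1{p_-}-\frac1t$, and define $(p_0,q_0)$ from $t_0$ in the same way. With $a=b=t$ and $a_0=b_0=t_0$, Theorem~\ref{thm:pairs} is limited range extrapolation from $L^{t_0}$ to $L^t$. Kakaroumpas, Nguyen and Vardakis~\cite{KNV} proved such a theorem for cubes, with weight classes defined by an $A_r$ condition on a power of $W$.
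\end{remark}

\section{The reverse H\"older property and the Zygmund basis}\label{sec:zygmund}

In this section we prove Theorem~\ref{thm:zygmund}. We deduce it from a criterion that involves only scalar weights. Tauberian conditions such as \eqref{eq:taub} are familiar from the scalar theory of bases; see P\'erez~\cite{Per}.

\begin{prop}\label{prop:criterion}
Let $\B$ have the reverse H\"older property, and let $M_\B$ be bounded on $L^t(\R^n)$ for all $t>1$. Suppose that for all $1<p<\infty$ and $K\ge1$ there is a constant $C$ such that
\begin{equation}\label{eq:taub}
w^p(\{M_\B\chi_E>1/4\})\le Cw^p(E)
\end{equation}
for every measurable set $E$ and every scalar weight with $[w]_{\A_{p,\B}}\le K$. Then $\B$ is a matrix Muckenhoupt basis.
\end{prop}

\begin{proof}
The idea is to sort the sets $B$ by their reducing operators, so that one scalar weight serves for each class. Let $[W]_{\A_{p,\B}}\le K$. Constants may depend on $\B$, $d$, $p$ and $K$. Fix $u\in L^p$, $u\ge0$, and a finite family $\G\subset\B$. We use Lemma~\ref{lem:reducing} with $q=p$.

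By Lemma~\ref{lem:scalar}, we may apply \eqref{eq:RH} with exponent $p'$ to the weights $|W^{-1}A_B^{-1}e_i|$. This gives $\|\beta_B\|_{\tau p',B}\le C$ for some $\tau>1$. Let $\ell=(\tau p')'<p$. By H\"older's inequality,
\begin{equation}\label{eq:crit1}
\fint_Bk_W(x,y)u(y)\,dy\le C\alpha_B(x)\|u\|_{\ell,B}.
\end{equation}
The function $U=M_\B(u^\ell)^{1/\ell}$ satisfies $\|U\|_p\le C\|u\|_p$.

Call two invertible matrices $A,A'$ close if $|A^{-1}A'|_{\op}\le2$ and $|(A')^{-1}A|_{\op}\le2$. Let $\{A_1,\dots,A_J\}$ be a maximal subset of $\{A_B:B\in\G\}$ in which no two elements are close. Partition $\G$ into families $\G_j$ so that $A_B$ is close to $A_j$ for $B\in\G_j$. Put $\Lambda=8dK$ and
\[ w_j=|WA_j|_{\op},\qquad E_j=\{z:|W(z)A_j|_{\op}\le\Lambda,\ |(W(z)A_j)^{-1}|_{\op}\le\Lambda\}. \]
Let $B\in\G_j$. Then $\alpha_B\le2w_j$, and $E_j$ contains every point at which both $\alpha_B$ and $\beta_B$ are at most $\Lambda/2$. By \eqref{eq:alphabeta} and Chebyshev's inequality,
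\begin{equation}\label{eq:half}
|B\cap E_j|\ge|B|/2,\qquad B\in\G_j.
\end{equation}

We claim that
\begin{equation}\label{eq:overlap}
\sum_j\chi_{E_j}\le(1+2\Lambda^2)^{d^2}.
\end{equation}
Fix $z$, and consider the matrices $T_j=W(z)A_j$ for those $j$ with $z\in E_j$. If $|T_i-T_j|_{\op}\le1/\Lambda$, then
\[ |A_i^{-1}A_j|_{\op}=|I_d+T_i^{-1}(T_j-T_i)|_{\op}\le2, \]
and the same holds with $i$ and $j$ exchanged, so $i=j$. Thus these matrices are $1/\Lambda$-separated points in a ball of radius $\Lambda$ in a normed space of dimension $d^2$. Comparing volumes gives \eqref{eq:overlap}.

Let $G_j=\max_{B\in\G_j}\|u\|_{\ell,B}\chi_B$. If $G_j(x)>\lambda$, then $x$ lies in a set $B\in\G_j$ on which $U>\lambda$. By \eqref{eq:half}, $M_\B\chi_{E_j\cap\{U>\lambda\}}(x)\ge1/2$. By Lemma~\ref{lem:scalar}, \eqref{eq:taub} applies to $w_j$. Since $w_j\le\Lambda$ on $E_j$, we get
\[ w_j^p(\{G_j>\lambda\})\le C|E_j\cap\{U>\lambda\}| . \]
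Integrating against $p\lambda^{p-1}\,d\lambda$ gives $\int(w_jG_j)^p\,dx\le C\int_{E_j}U^p\,dx$. By \eqref{eq:crit1} and \eqref{eq:overlap},
\[ \int_{\R^n}\max_{B\in\G}\chi_B(x)\|k_W(x,\cdot)u\|_{1,B}^p\,dx\le C\sum_j\int_{\R^n}(w_jG_j)^p\,dx\le C\|U\|_p^p\le C\|u\|_p^p . \]
By Lemma~\ref{lem:finite} and \eqref{eq:compare}, $M_{W,\B}$ is bounded on $L^p$, uniformly over $[W]_{\A_{p,\B}}\le K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zygmund}]
A scalar Muckenhoupt basis satisfies \eqref{eq:taub} by Chebyshev's inequality, and the unweighted bounds are the case $w=1$. This proves the first assertion.

The scalar weighted theory of $\Zz$ is due to R.~Fefferman; see~\cite{Fef,FP}. Since we need uniform constants, we check the hypotheses of Proposition~\ref{prop:criterion} directly. The operator $M_\Zz$ is dominated by the strong maximal operator, so it is bounded on $L^t$ for $t>1$. Let $[w]_{\A_{p,\Zz}}\le K$ and $\omega=w^p$. All constants below depend only on $p$ and $K$.

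\smallskip

\emph{The reverse H\"older inequality.} A rectangle with sides $(a,b,ab)$ splits into $16$ rectangles with sides $(a/2,b/2,ab/4)$, and these belong to $\Zz$. Fix $R\in\Zz$, normalize so that $\omega(R)=|R|$, and repeat this subdivision indefinitely. For $j\ge0$ let $\Omega_j$ be the union of the maximal rectangles $P$ so obtained with $\omega(P)>32^j|P|$. Each such $P$ satisfies $\omega(P)\le16\cdot32^j|P|$, and so $|P\cap\Omega_{j+1}|\le|P|/2$. By \eqref{eq:doubling}, $\omega(P\setminus\Omega_{j+1})\ge(2K)^{-p}\omega(P)$. Hence $\omega(\Omega_j)\le(1-(2K)^{-p})^j|R|$. By martingale convergence, $\omega\le32^j$ almost everywhere on $R\setminus\Omega_j$. Therefore
\[ \fint_R\omega^\tau\,dx\le1+\sum_{j\ge0}32^{(j+1)(\tau-1)}\big(1-(2K)^{-p}\big)^j\le C \]
if $\tau>1$ is close enough to $1$. This is \eqref{eq:RH}. By H\"older's inequality it implies
\begin{equation}\label{eq:Ainfty}
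\omega(F)\le C(|F|/|R|)^{1/\tau'}\omega(R),\qquad F\subset R\in\Zz .
\end{equation}

\emph{The Tauberian condition.} Let $J$ be an interval of length $a$ with rational endpoints. Apply the $\A_{p,\Zz}$ condition to $J\times P$, where $P$ is the $b\times ab$ rectangle centered at $(x_2,x_3)$, and let $b\to0$. The eccentricity of $P$ is fixed, so the Lebesgue differentiation theorem applies. It follows that $[w(\cdot,x_2,x_3)]_{\A_p}\le K$ for almost every $(x_2,x_3)$. The same is true in the second variable. By Muckenhoupt's theorem and Fubini's theorem, the Hardy--Littlewood operators $M_1$ and $M_2$ in the first two variables are bounded on $L^p(\omega\,dx)$.

Write $x=(x',x_3)$, and for $u\ge0$ let
\[ M_3^\omega u(x)=\sup_{I\ni x_3}\frac{\int_Iu(x',t)\omega(x',t)\,dt}{\int_I\omega(x',t)\,dt}, \]
where $I$ runs over bounded open intervals. On the line, the uncentered maximal operator of any locally finite measure is of weak type $(1,1)$ with constant $2$. So if $c=\frac12(4K)^{-p}$ and $E^*=\{M_3^\omega\chi_E>c\}$, then $\omega(E^*)\le2c^{-1}\omega(E)$.

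Suppose that $R=R'\times I\in\Zz$ and $|E\cap R|>|R|/4$. Let $G$ be the set of $x'\in R'$ for which $\int_I(\chi_E\omega)(x',t)\,dt>c\int_I\omega(x',t)\,dt$. Then $G\times I\subset E^*$, and by \eqref{eq:doubling},
\[ 2c\,\omega(R)\le\omega(E\cap R)\le\omega(G\times I)+c\,\omega(R). \]
By \eqref{eq:Ainfty}, $|G|\ge c'|R'|$ for some $c'>0$. Hence $M_1M_2\chi_{E^*}\ge c'$ on $R$. We conclude that
\[ \omega(\{M_\Zz\chi_E>1/4\})\le C\int_{\R^3}(M_1M_2\chi_{E^*})^p\omega\,dx\le C\omega(E^*)\le C\omega(E). \qedhere \]
\end{proof}

\section{A scalar Muckenhoupt basis that is not a matrix Muckenhoupt basis}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. For each integer $\nu\ge2$ we build a basis $\B_\nu$ on a finite union of intervals. Its main sets, of type (3) below, come in $\nu$ generations. For a suitable matrix weight, each generation contributes the same amount to the maximal function. The other sets impose constraints that keep a scalar weight from doing the same.

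\subsection*{The basis}
Let $m=2^\nu$, $L=2^{\nu^3}$ and $\Omega=\{1,\dots,m\}^\nu$. For $1\le j\le\nu$, the cylinder $I=[b_1\dots b_j]$ is the set of elements of $\Omega$ that begin with $b_1,\dots,b_j$. If $j<\nu$, its children are the cylinders $[b_1\dots b_j\,i]$, ordered by $i$. Let $\I$ be the set of all cylinders. Then $\#\I\le2m^\nu$, and each $b\in\Omega$ lies in exactly $\nu$ cylinders. The union of the later siblings of $I$ is
\[ F_I=\bigcup_{i>b_j}[b_1\dots b_{j-1}\,i]. \]

Let $R\ge Lm^\nu$ be a number to be fixed in Lemma~\ref{lem:matrixbad}. Choose pairwise disjoint open intervals, called blocks: an interval $X_b$ of length $L$ for each $b\in\Omega$, and an interval $Y_I$ of length $R\,\#I$ for each $I\in\I$. In each $X_b$ choose an open interval $S_b$ of length $1$, and for $H\subset\Omega$ put $S(H)=\bigcup_{b\in H}S_b$. We make three subdivisions into open intervals of equal length:
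\begin{itemize}
\item $S_b$ is divided into $\nu$ intervals $S_{b,I}$, one for each cylinder $I$ containing $b$;
\item $X_b$ is divided into $\#\I$ intervals $X_{b,I}$, one for each $I\in\I$;
\item $Y_I$ is divided into $\#I$ intervals $Y_{I,b}$ of length $R$, one for each $b\in I$.
\end{itemize}
The basis $\B_\nu$ consists of four types of sets:
\begin{enumerate}
\item[(0)] all open subintervals of the blocks;
\item[(1)] the sets $Y_{I,b}\cup S_{b,I}$, for $I\in\I$ and $b\in I$;
\item[(2)] the sets $Y_I\cup\bigcup_{b\in F_I}X_{b,I}$, for $I\in\I$;
\item[(3)] the sets $B_I=Y_I\cup S(I)$, for $I\in\I$.
\end{enumerate}
The sets of type (1) are pairwise disjoint, and so are those of type (2). In a set of type (1), (2) or (3), the part lying in $Y_I$ has at least half of the measure.

\subsection*{Scalar weights}

\begin{lemma}\label{lem:scalargood}
Let $1<p<\infty$ and let $w$ be a scalar weight with $[w]_{\A_{p,\B_\nu}}\le K$. Then $\|wM_{\B_\nu}u\|_p\le C\|wu\|_p$, where $C$ depends only on $p$ and $K$.
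\end{lemma}

\begin{proof}
Let $u\ge0$ and $\sigma=w^{-p'}$. Constants depend only on $p$ and $K$. We treat the four types separately.

The restriction of $w$ to a block $Z$ extends by repeated reflection to a weight on $\R$ with $\A_p$ constant at most $3K$. Since the blocks are disjoint, Muckenhoupt's theorem takes care of type (0). Lemma~\ref{lem:sharpRH}, applied to the reciprocal of the extension, gives $\delta=\delta(p,K)\in(0,1)$ such that
\begin{equation}\label{eq:block}
\sigma(E)\le C(|E|/|Z|)^\delta\sigma(Z),\qquad E\subset Z.
\end{equation}
Next, for $E\subset B\in\B_\nu$, H\"older's inequality and the bound $w^p(B)\sigma(B)^{p-1}\le K^p|B|^p$ give
\begin{equation}\label{eq:average}
w^p(B)\bigg(\frac1{|B|}\int_Eu\,dx\bigg)^p\le K^p\bigg(\frac{\sigma(E)}{\sigma(B)}\bigg)^{p-1}\int_E(wu)^p\,dx .
\end{equation}
Taking $E=B$ and using disjointness takes care of types (1) and (2).

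For type (3), write $\mu(H)=\sigma(S(H))$ and $y_I=\sigma(Y_I)$. We first derive two constraints from \eqref{eq:doubling}, which we apply to $w^{-1}\in\A_{p',\B_\nu}$. For $b\in I$, using the interval $S_b$ and then a set of type (1), we get
\[ \sigma(S_b)\le C\nu^{p'}\sigma(S_{b,I})\le C\nu^{p'}\sigma(Y_{I,b}). \]
Summing over $b\in H$ and applying \eqref{eq:block} on $Y_I$ gives
\begin{equation}\label{eq:first}
\mu(H)\le C\nu^{p'}(\#H/\#I)^\delta y_I,\qquad H\subset I.
\end{equation}
Similarly, by \eqref{eq:block} and \eqref{eq:doubling} on $X_b$,
\[ \sigma(S_b)\le CL^{-\delta}\sigma(X_b)\le CL^{-\delta}m^{\nu p'}\sigma(X_{b,I}). \]
Here $L^{-\delta}m^{\nu p'}=2^{p'\nu^2-\delta\nu^3}\le Cm^{-2}$. Summing over $b\in F_I$ and using a set of type (2) gives
\begin{equation}\label{eq:second}
\mu(F_I)\le Cm^{-2}y_I .
\end{equation}

Call a cylinder $I$ critical if $\mu(I)>y_I/m$. If $I$ is critical, let $H_I$ be the union of the critical cylinders strictly contained in $I$. Otherwise let $H_I=I$. The sets $I\setminus H_I$ are pairwise disjoint. We claim that
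\begin{equation}\label{eq:claim}
\mu(H_I)\le C\nu^{p'+1}m^{-\delta}y_I,\qquad I\in\I .
\end{equation}
This is clear if $I$ is not critical, so suppose that it is. For each cylinder $P\subset I$ that has a critical child, including $P=I$, let $P^*$ be its first critical child. Every critical child of $P$ is contained in $P^*\cup F_{P^*}$. Hence $H_I\subset H'\cup H''$, where $H'=\bigcup_PP^*$ and $H''=\bigcup_PF_{P^*}$. Each point lies in at most $\nu$ cylinders, so
\[ \#H'\le\frac1m\sum_P\#P\le\frac\nu m\,\#I . \]
Since each $P^*$ is critical, \eqref{eq:second} gives
\[ \mu(H'')\le\frac Cm\sum_P\mu(P^*)\le\frac{C\nu}m\,\mu(I). \]
Applying \eqref{eq:first} with $H=H'$ and with $H=I$ proves \eqref{eq:claim}.

Now split $B_I$ into $Y_I\cup S(I\setminus H_I)$ and $S(H_I)$. As $I$ varies, the first parts are pairwise disjoint, and the second parts overlap at most $\nu$ times. Apply \eqref{eq:average} to each part, and use \eqref{eq:claim} together with $\sigma(B_I)\ge y_I$. We obtain
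\[ \sum_{I\in\I}w^p(B_I)\bigg(\fint_{B_I}u\,dx\bigg)^p\le C\Big(1+\nu\big(\nu^{p'+1}2^{-\delta\nu}\big)^{p-1}\Big)\|wu\|_p^p . \]
The factor in parentheses is bounded in $\nu$. This takes care of type (3).
\end{proof}

\subsection*{The matrix weight}

\begin{lemma}\label{lem:matrixbad}
For a suitable $R\ge Lm^\nu$, there is a $2\times2$ matrix weight $W$ on the union of the blocks such that $[W]_{\A_{2,\B_\nu}}\le\sqrt{11}$ and the norm of $M_{W,\B_\nu}$ on $L^2$ is at least $\sqrt\nu/2$.
\end{lemma}

\begin{proof}
Let $\epsilon=(Lm^\nu)^{-1/2}\le1/2$ and $\rho=\epsilon^{\nu m+1}$. For $b\in\Omega$, and for a cylinder $I=[a_1\dots a_j]$, put
\[ t_b=\sum_{i=1}^\nu\epsilon^{(i-1)m+b_i},\qquad c_I=\sum_{i=1}^{j-1}\epsilon^{(i-1)m+a_i},\qquad\rho_I=\epsilon^{(j-1)m+a_j}. \]
Then $\rho\le\epsilon\rho_I$. The exponents in $t_b$ are strictly increasing integers, so
\[ \rho_I\le t_b-c_I\le2\rho_I\quad(b\in I),\qquad 0<t_b-c_I\le2\epsilon\rho_I\quad(b\in F_I). \]
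Define the invertible matrices
\[ V_b=\begin{pmatrix}1&0\\t_b&\rho\end{pmatrix},\qquad U_I=\begin{pmatrix}\epsilon&0\\-c_I/\rho_I&1/\rho_I\end{pmatrix}. \]
Their product is
\[ U_IV_b=\begin{pmatrix}\epsilon&0\\(t_b-c_I)/\rho_I&\rho/\rho_I\end{pmatrix}, \]
and therefore
\begin{equation}\label{eq:UV}
1\le|U_IV_be_1|\le|U_IV_b|_{\op}\le3\quad(b\in I),\qquad|U_IV_b|_{\op}\le3\epsilon\quad(b\in F_I).
\end{equation}
These matrices do not depend on $R$. Let $D\ge1$ be an upper bound for all the norms $|V_b^{-1}V_{b'}|_{\op}$ and $|V_b^{-1}U_I^{-1}|_{\op}$, and set $R=D^2Lm^\nu$.

Let $A=V_b^{-1}$ on $X_b$ and $A=\sqrt R\,U_I$ on $Y_I$, and define $W=(A^*A)^{1/2}$. By the polar decomposition, $|Wv|=|Av|$ for all $v$, and $k_W(x,y)=|A(x)A(y)^{-1}|_{\op}$.

We must show that $|B|^{-2}\iint_{B\times B}k_W^2\le11$ for every $B\in\B_\nu$. For type (0) this quantity equals $1$. Any other set has the form $B=Y\cup Z$, where $Y\subset Y_I$, $|Y|\ge R$ and $Z\subset\bigcup_bX_b$. The contribution of $Y\times Y$ is at most $1$. On $Z\times B$ we have $k_W\le D$, so the contribution of this set is at most $D^2|Z|/|B|\le D^2Lm^\nu/R=1$. The contribution of $Y\times Z$ is at most
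\[ \frac R{|Y|}\sum_{b\in\Omega}|Z\cap X_b|\,|U_IV_b|_{\op}^2 . \]
By \eqref{eq:UV}, this is at most $9/\nu$ for type (1) and at most $9\epsilon^2Lm^\nu=9$ for type (2). For type (3) we have $|Y|=R\,\#I$ and $|Z|=\#I$, so it is again at most $9$.

For the lower bound, let $f=WV_be_1$ on each $S_b$ and $f=0$ elsewhere. Then $|f|=1$ on $S(\Omega)$, so $\|f\|_2^2=m^\nu$. For $x\in Y_I$, averaging over $B_I$ and using \eqref{eq:UV} gives
\[ M_{W,\B_\nu}f(x)\ge\frac1{(R+1)\#I}\sum_{b\in I}\sqrt R\,|U_IV_be_1|\ge\frac1{2\sqrt R}. \]
Hence
\[ \|M_{W,\B_\nu}f\|_2^2\ge\sum_{I\in\I}\frac{|Y_I|}{4R}=\frac14\sum_{I\in\I}\#I=\frac\nu4\|f\|_2^2. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Carry out the construction for every $\nu\ge2$, with all the blocks pairwise disjoint, and let $\B=\bigcup_\nu\B_\nu$. The operators $M_{\B_\nu}$ act on disjoint parts of the line, and the constant in Lemma~\ref{lem:scalargood} does not depend on $\nu$. So $\B$ is a scalar Muckenhoupt basis.

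Let $W$ be the weight of Lemma~\ref{lem:matrixbad} on the blocks of each $\B_\nu$, and the identity matrix elsewhere. Then $[W]_{\A_{2,\B}}\le\sqrt{11}$, while the norm of $M_{W,\B}$ on $L^2$ is at least $\sqrt\nu/2$ for every $\nu$. The failure of extrapolation follows from the converse part of Theorem~\ref{thm:bases}.
\end{proof}

\end{document}
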